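\documentclass[12pt]{article}

\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\bbC}{{\mathbb C}}
\newcommand{\bbF}{{\mathbb F}}
\newcommand{\bbQ}{{\mathbb Q}}
\newcommand{\bbZ}{{\mathbb Z}}
\newcommand{\cN}{{\mathcal N}}

\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Br}{Br}
\DeclareMathOperator{\Res}{Res}

\title{Splitting Brauer classes over Kummer extensions by radicals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $q\leq 7$ be a power of a prime $p$ and let $F$ be any field containing a primitive $q$th root of unity. We prove that every $q$-torsion Brauer class over an abelian extension of $F$ of exponent $q$ is split by adjoining $p$-power roots of elements of $F$. This is the exponent $q$ case of the Bogomolov--Positselski conjecture.
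\end{abstract}

\section*{Introduction}
Let $p$ be a prime, let $F$ be a field containing a primitive $p$th root of unity, and let $M$ be obtained from $F$ by adjoining all $p$-power roots of all its elements. Extending a conjecture of Bogomolov \cite{Bogomolov}, Positselski \cite{Positselski} conjectured that the maximal pro-$p$ Galois group of $M$ is free. Equivalently, the restriction map
\begin{equation}
\label{eq:res}
\Res:\Br(L)[p]\longrightarrow \Br(M)
\end{equation}
should vanish for every finite extension $L/F$ inside $M$. If $F$ contains all $p$-power roots of unity, these fields $L$ are precisely the finite abelian $p$-extensions of $F$. A related conjecture on maximal abelian extensions is discussed in \cite{CGR}.

The conjecture is known for special classes of fields and Galois groups, and it follows from certain Koszulity hypotheses; see \cite{Positselski}, \cite{QW} and \cite{Feuerpfeil}. Over an arbitrary field, the Merkurjev--Suslin theorem shows that \eqref{eq:res} vanishes for $L=F$. A lemma of Bass and Tate \cite{BT} and Merkurjev \cite{Merkurjev} on generators of $K_2(L)$ extends this to $[L:F]\leq 3$. It follows from our Theorem \ref{mainthm} that \eqref{eq:res} vanishes whenever
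\begin{enumerate}
\item $p\leq 7$ and $L/F$ is abelian of exponent $p$, or
\item $p=2$, $\sqrt{-1}\in F$ and $L/F$ is abelian of exponent $4$.
\end{enumerate}
Nothing else is assumed about $F$, and the degree of $L/F$ is unrestricted. We do not prove the full conjecture. Sections \ref{cyclic}--\ref{transfers} apply to every prime power exponent, and Remark \ref{limit} describes the step which is missing for exponents above $7$.

\section{Symbols and the radical closure}
Fix a prime $p$, a power $q>1$ of $p$, and a field $F$ containing a primitive $q$th root of unity. In particular, the characteristic of $F$ is not $p$. We write

\medskip
\begin{tabular}{ll}
$F_s$ & for a separable closure of $F$,\\
$R$ & for the group of $y\in F_s^*$ with $y^{p^k}\in F$ for some $k\geq 0$,\\
$M$ & for the field $F(R)$,\\
$K_i(E)$ & for the $i$th Milnor $K$-group of a field $E$, written additively,\\
$N_{E'/E}$ & for the norm of a finite extension, on units and on $K_2$.
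\end{tabular}
\medskip

\noindent The extension $M/F$ is Galois, and $M$ contains all $p$-power roots of unity.

We use the basic properties of symbols and norms as in \cite{GS}, Chapter 7. Thus, $\{x,1-x\}=\{x,-x\}=0$ and $\{x,y\}=-\{y,x\}$. Norms are transitive, and they satisfy the projection formula
\[N_{E'/E}\{a,x\}=\{a,N_{E'/E}(x)\}\quad\textrm{for } a\in E^*,\ x\in E'^*.\]
The composite $N_{E'/E}\circ\Res$ is multiplication by $[E':E]$. If $E'/E$ is Galois, then $\Res\circ N_{E'/E}$ is the sum of the elements of the Galois group. For a finite product of fields, $K_2$ and the norm are defined factor by factor.

We also need the following four results.
\begin{itemize}
\item[(A)] \emph{The Merkurjev--Suslin theorem} \cite{MS}. If $E$ contains a primitive $n$th root of unity, then the map sending $\{a,b\}$ to the class of the symbol algebra $(a,b)_n$ is an isomorphism $K_2(E)/n\rightarrow\Br(E)[n]$.
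\item[(B)] \emph{Hilbert's Theorem 90 for $K_2$} (\cite{MS}, Theorem 14.1). If $E'/E$ is cyclic of degree prime to the characteristic, with Galois group generated by $\sigma$, then the kernel of $N_{E'/E}:K_2(E')\rightarrow K_2(E)$ is $(\sigma-1)K_2(E')$.
\item[(C)] \emph{Weil reciprocity} (\cite{BT}; \cite{GS}, Chapter 7). For $\gamma\in K_3(F(z))$, we have $\sum_P N_{F(P)/F}(\partial_P\gamma)=0$. Here $P$ runs over the closed points of the projective line and $\partial_P$ is the residue map at $P$.
\item[(D)] \emph{The norm criterion} (\cite{GS}, \S4.7). Suppose that $E$ contains a primitive $q$th root of unity and that $\{b,c\}\in qK_2(E)$. Then $(b,c)_q$ is split, so $b$ is the norm of a unit of $E[z]/(z^q-c)$.
\end{itemize}

\begin{definition}
Let $L/F$ be a finite extension inside $M$. Define $D(L)$ to be the group of those $\alpha\in K_2(L)$ whose image in $K_2(M)$ lies in $p^kK_2(M)$ for every $k\geq 0$.
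\end{definition}

\begin{lemma}
\label{D}
Let $L\subset L'$ be finite extensions of $F$ inside $M$, with $L'/L$ Galois.
\begin{enumerate}
\item If $y\in R\cap L$ and $x\in L^*$, then $\{y,x\}\in D(L)$. In particular, $D(F)=K_2(F)$.
\item The group $D(L)$ is stable under the $F$-automorphisms of $L$. Moreover, $\Res D(L)\subset D(L')$ and $N_{L'/L}D(L')\subset D(L)$.
\item The group $K_2(L)/D(L)$ is torsion-free, and none of its nonzero elements is divisible by every power of $p$.
\end{enumerate}
\end{lemma}

\begin{proof}
Every element of $R$ is a $p^k$th power in $M$ for every $k$, which gives the first part. An $F$-automorphism of $L$ extends to $M$, so it preserves $D(L)$. The statement about restriction holds by definition. If $\alpha\in D(L')$, then $\Res N_{L'/L}(\alpha)$ is a sum of conjugates of $\alpha$. It therefore lies in $D(L')$, which means that $N_{L'/L}(\alpha)\in D(L)$.

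For the third part, choose a compatible system of primitive $p^k$th roots of unity in $M$ and let $h_k:K_2(M)\rightarrow\Br(M)$ be given by $\{a,b\}\mapsto (a,b)_{p^k}$. By (A), the kernel of $h_k$ is $p^kK_2(M)$. So $\alpha\in K_2(L)$ lies in $D(L)$ if and only if its image $\alpha_M$ in $K_2(M)$ is killed by every $h_k$. We have $h_{k+1}(p\alpha_M)=h_k(\alpha_M)$, so $p\alpha\in D(L)$ implies $\alpha\in D(L)$. The same implication holds with $p$ replaced by an integer prime to $p$, since $h_k$ takes values in a group killed by $p^k$. Thus, the quotient is torsion-free. Finally, if $\alpha\in D(L)+p^kK_2(L)$ for every $k$, then $\alpha_M\in p^kK_2(M)$ for every $k$.
\end{proof}

We can now formulate our result.

\begin{theorem}
\label{mainthm}
Suppose that $q\in\{2,3,4,5,7\}$, and let $L/F$ be a finite abelian extension of exponent dividing $q$. Then $D(L)=K_2(L)$. In other words, the map $K_2(L)\rightarrow K_2(M)/p^k$ is zero for every $k$.
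\end{theorem}

Note that such a field $L$ lies in $M$, by Kummer theory.

\begin{corollary}
\label{Brauer}
Let $L/F$ be as in Theorem \ref{mainthm}. Then $M$ splits every element of $\Br(L)[q]$. If $F$ contains all $p$-power roots of unity, then every $p$-primary element of $\Br(L)$ is split by a finite extension of $L$ which is abelian over $F$.
\end{corollary}

\begin{proof}
If $F$ contains a primitive $p^k$th root of unity, then (A) identifies $\Br(L)[p^k]\rightarrow\Br(M)[p^k]$ with $K_2(L)/p^k\rightarrow K_2(M)/p^k$, which is zero. A class split by $M$ is split by a finite subextension. If $F$ contains all $p$-power roots of unity, then $M/F$ is abelian.
\end{proof}

\begin{corollary}
Suppose that $p\leq 7$. Let $F(p)$ be the maximal pro-$p$ extension of $F$, let $\Phi$ be the Frattini subgroup of $\Gal(F(p)/F)$, and let $I=\Gal(F(p)/M)$. Then the restriction map $H^2(\Phi,\bbF_p)\rightarrow H^2(I,\bbF_p)$ is zero.
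\end{corollary}

\begin{proof}
The field $F(p)$ has no cyclic extension of degree $p$. Hence, for $F\subset E\subset F(p)$, inflation embeds $H^2(\Gal(F(p)/E),\bbF_p)$ in $\Br(E)[p]$, compatibly with restriction. The fixed field of $\Phi$ is the union of the finite abelian extensions of $F$ of exponent dividing $p$. Now apply Corollary \ref{Brauer} with $q=p$.
\end{proof}

The conjecture of \cite{Positselski} asserts that the whole of $H^2(I,\bbF_p)$ vanishes. Until the proof of Theorem \ref{mainthm} at the end of Section \ref{transfers}, the prime power $q$ is arbitrary.

\section{Descending to the base field}
\label{cyclic}
The equality $D(L)=K_2(L)$ can be tested up to torsion, by Lemma \ref{D}. This lets us treat one character of $\Gal(L/F)$ at a time.

\begin{lemma}
\label{to cyclic}
Let $L/F$ be a finite abelian extension of exponent dividing $q$. Suppose that $D(L_0)=K_2(L_0)$ for every cyclic subextension $L_0/F$. Then $D(L)=K_2(L)$.
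\end{lemma}

\begin{proof}
Let $G=\Gal(L/F)$. For a character $\chi$ of $G$, let $\epsilon_\chi\in\bbC[G]$ be the associated idempotent. For a cyclic group $C$ of characters, let $H_C$ be the intersection of their kernels and put $s_C=\sum_{h\in H_C}h$. Then
\[|H_C|^{-1}s_C=\sum_{\chi\in C}\epsilon_\chi.\]
If $C$ is non-trivial, its generators are the elements outside its unique subgroup $C'$ of index $p$. So the sum of $\epsilon_\chi$ over the generators of $C$ is $|H_C|^{-1}s_C-|H_{C'}|^{-1}s_{C'}$. Each character generates exactly one cyclic group, and $\sum_\chi\epsilon_\chi=1$. Therefore, there are integers $n_C$ such that
\[|G|=\sum_C n_Cs_C\quad\textrm{in }\bbZ[G].\]

Let $\alpha\in K_2(L)$ and let $L_C$ be the fixed field of $H_C$. The extension $L_C/F$ is cyclic, so $s_C\alpha=\Res N_{L/L_C}(\alpha)$ lies in $\Res D(L_C)\subset D(L)$. Hence, $|G|\alpha\in D(L)$. By Lemma \ref{D}(3), we have $\alpha\in D(L)$.
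\end{proof}

For a cyclic extension, the question can be decided inside $K_2(F)$.

\begin{proposition}
\label{to norms}
Let $L/F$ be cyclic of degree $q$. Then $D(L)=K_2(L)$ if and only if $N_{L/F}D(L)=N_{L/F}K_2(L)$.
\end{proposition}

\begin{proof}
One implication is trivial. Suppose that the two norm groups agree. Let $\sigma$ generate $G=\Gal(L/F)$, and consider the $G$-module $T=K_2(L)/D(L)$. Given $\alpha\in K_2(L)$, there exists $\beta\in D(L)$ with $N_{L/F}(\alpha-\beta)=0$. By (B), we have $\alpha-\beta\in(\sigma-1)K_2(L)$. Thus, $T=(\sigma-1)T$.

Since $q$ is a power of $p$, we have $(\sigma-1)^q\equiv\sigma^q-1=0$ modulo $p\bbZ[G]$. Consequently,
\[T=(\sigma-1)^qT\subset pT.\]
Every element of $T$ is therefore divisible by every power of $p$, and Lemma \ref{D}(3) gives $T=0$.
\end{proof}

In Sections \ref{generators}--\ref{transfers}, we fix a cyclic extension $L/F$ of degree $q$. We write $L=F(\theta)$ with $\theta^q=c\in F^*$, and we put
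\[\cN=N_{L/F}D(L)\subset K_2(F).\]
Our task is to show that $\cN$ contains every norm from $K_2(L)$.

\section{Generators for the norm group}
\label{generators}
We begin by replacing norms from $L$ with norms from extensions of at most half the degree. The dimension count in the next lemma is the standard one behind the results of \cite{BT} and \cite{Merkurjev} mentioned in the introduction.

\begin{lemma}
\label{half degree}
Let $E=F(w)$ have degree $d$ over $F$. Every $x\in E^*$ has the form $f(w)/g(w)$, where $f,g\in F[z]$ have degree at most $d/2$.
\end{lemma}

\begin{proof}
Let $V$ be the $F$-span of the powers $w^i$ with $0\leq i\leq d/2$. Then $\dim_FV>d/2$, so $V\cap xV\neq 0$.
\end{proof}

\begin{proposition}
\label{norm generators}
The group $N_{L/F}K_2(L)$ is contained in the subgroup of $K_2(F)$ generated by $\cN$ and the elements
\begin{equation}
\label{eq:transfer}
N_{E/F}\{e,1-w\},
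\end{equation}
where $[E:F]\leq q/2$, $e\in E^*$, $w\in cE^{*q}$ and $w\neq 1$.
\end{proposition}

\begin{proof}
First, note that $qK_2(F)=N_{L/F}\Res K_2(F)$ lies in $\cN$. Also, for $a\in F^*$, we have
\[\{a,-c\}=N_{L/F}\{a,-\theta\}\in\cN.\]

By Lemma \ref{half degree}, $K_2(L)$ is generated by the symbols $\{f(\theta),g(\theta)\}$, where $f$ and $g$ are nonzero polynomials of degree at most $q/2$. Such polynomials are prime to $z^q-c$. We apply (C) to
\[\gamma=\{z^q-c,f,g\}\in K_3(F(z)).\]
The point $z^q=c$ contributes $N_{L/F}\{f(\theta),g(\theta)\}$. So it suffices to examine the contributions of the other points.

At infinity, $1-cz^{-q}$ is a unit with value $1$. Therefore, $\partial_\infty\gamma=q\,\partial_\infty\{z,f,g\}$, which lies in $\cN$.

Any other point $P$ with $\partial_P\gamma\neq 0$ is a zero of $fg$. Its residue field is $E=F(\xi)$, where $\xi$ is a root of $f$ or of $g$, so $[E:F]\leq q/2$. Since $z^q-c$ is a unit at $P$, we have
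\[\partial_P\gamma=\{e,\xi^q-c\}\]
for some $e\in E^*$, namely the tame symbol of $f$ and $g$ at $P$ or its inverse. If $\xi=0$, then $E=F$ and $\partial_P\gamma=\{e,-c\}\in\cN$. Otherwise, let $w=c\xi^{-q}$. Then $w\neq 1$ and
\[N_{E/F}(\partial_P\gamma)=qN_{E/F}\{e,\xi\}+N_{E/F}\{e,1-w\}.\]
The first term lies in $\cN$ and the second has the form \eqref{eq:transfer}.
\end{proof}

\section{A change of slot}
\label{slot}
If $b\in F^*$ is a norm from $L$, the projection formula shows that $\{u,b\}\in\cN$ for all $u\in F^*$. The next proposition allows $b$ to be a norm from a different Kummer extension, obtained by multiplying $c$ by some $\tau\in F^*$. In that situation, $b$ becomes a norm from $L$ once we adjoin a $q$th root of $ub$, and this root can serve as the first slot of a symbol.

\begin{proposition}
\label{change of slot}
Let $u,b,\tau\in F^*$. Suppose that $\{u,\tau\}$ and $\{b,\tau c\}$ both lie in $qK_2(F)$. Then $\{u,b\}\in\cN$.
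\end{proposition}

\begin{proof}
The two hypotheses give
\begin{equation}
\label{eq:slot}
\{b,c\}\equiv-\{b,\tau\}\equiv-\{ub,\tau\}\pmod{qK_2(F)}.
\end{equation}
Consider the \'etale algebras
\[A=F[y]/(y^q-ub)\quad\textrm{and}\quad B=L\otimes_FA=A[z]/(z^q-c).\]
We have $N_{A/F}(-y)=-ub$. In each field factor $A_i$ of $A$, the element $ub$ is a $q$th power. So \eqref{eq:slot} shows that $\{b,c\}\in qK_2(A_i)$. Applying (D) to each factor, we obtain $x\in B^*$ with $N_{B/A}(x)=b$. Define
\[\beta=N_{B/L}\{-y,x\}\in K_2(L).\]

Each field factor of $B$ is $L$-isomorphic to a field $L(y_0)$, with $y$ mapping to a $q$th root $y_0\in F_s$ of $ub$. This field lies in $M$ and is Galois over $L$, and $-y_0\in R$. By the first two parts of Lemma \ref{D}, we have $\beta\in D(L)$.

Finally, transitivity of the norm and two applications of the projection formula give
\[N_{L/F}(\beta)=N_{A/F}N_{B/A}\{-y,x\}=N_{A/F}\{-y,b\}=\{-ub,b\}.\]
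This equals $\{u,b\}$, because $\{-b,b\}=0$.
\end{proof}

\section{Norms of degree at most three}
\label{transfers}
We now express the elements \eqref{eq:transfer} in terms of the symbols of Proposition \ref{change of slot}. The calculation is a short instance of the method of Rosset and Tate \cite{RT}. It is carried out in the coordinate $w$, so that each linear factor $1-\tau w$ comes with a Steinberg relation involving $\tau c$.

\begin{proposition}
\label{small transfers}
Let $E/F$ be an extension of degree at most $3$. Let $e\in E^*$ and let $w\in cE^{*q}$ with $w\neq 1$. Then $N_{E/F}\{e,1-w\}\in\cN$.
\end{proposition}

\begin{proof}
First, suppose that $w\in F$. Let $u=N_{E/F}(e)$, $b=1-w$ and $\tau=w/c$. Since $\tau$ is a $q$th power in $E$, we have
\[\{u,\tau\}=N_{E/F}\{e,\tau\}\in qK_2(F).\]
Moreover, $\{b,\tau c\}=\{1-w,w\}=0$. By Proposition \ref{change of slot}, the element $N_{E/F}\{e,1-w\}=\{u,b\}$ lies in $\cN$.

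Now suppose that $w\notin F$. Then $[E:F]$ is $2$ or $3$, so $E=F(w)$. For $\tau\in F^*$, let $b_\tau=N_{E/F}(1-\tau w)$. As $w/c$ is a $q$th power in $E$, we have
\begin{equation}
\label{eq:btau}
\{b_\tau,\tau c\}=N_{E/F}\{1-\tau w,\tau c\}\equiv N_{E/F}\{1-\tau w,\tau w\}=0
\end{equation}
modulo $qK_2(F)$. By Lemma \ref{half degree}, the group $E^*$ is generated by $F^*$, $w$ and the elements $1-\tau w$ with $\tau\in F^*$. It is enough to treat the cases where $e$ is one of these generators.

If $e\in F^*$, then $N_{E/F}\{e,1-w\}=\{e,b_1\}$. This lies in $\cN$, by \eqref{eq:btau} and Proposition \ref{change of slot} with $\tau=1$. If $e=w$, the symbol is zero. If $e=1-w$, then $\{e,1-w\}=\{-1,1-w\}$ and we are back in the case $e\in F^*$.

There remains the case $e=1-\tau w$ with $\tau\neq 0,1$. We have
\[\frac{1-\tau w}{1-\tau}+\frac{1-w}{1-\tau^{-1}}=1\qquad\textrm{and}\qquad\frac{1}{1-\tau}+\frac{1}{1-\tau^{-1}}=1.\]
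The second identity gives $\{1-\tau,1-\tau^{-1}\}=0$. Expanding the Steinberg relation attached to the first identity, we therefore obtain
\[\{1-\tau w,1-w\}=\{1-\tau,1-w\}-\{1-\tau^{-1},1-\tau w\}.\]
Taking norms,
\[N_{E/F}\{1-\tau w,1-w\}=\{1-\tau,b_1\}-\{1-\tau^{-1},b_\tau\}.\]
We have already seen that the first symbol on the right lies in $\cN$. For the second, apply Proposition \ref{change of slot} with $u=1-\tau^{-1}$ and $b=b_\tau$. Its hypotheses hold because of \eqref{eq:btau} and the relation $\{1-\tau^{-1},\tau\}=0$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{mainthm}]
By Lemma \ref{to cyclic}, we may assume that $L/F$ is cyclic. The case $L=F$ is part of Lemma \ref{D}. Otherwise, we may replace $q$ by its divisor $[L:F]$, which changes neither $M$ nor $D(L)$. Since $q\leq 7$, each field $E$ in Proposition \ref{norm generators} has degree at most $3$ over $F$. So Proposition \ref{small transfers} shows that $N_{L/F}K_2(L)=\cN$. By Proposition \ref{to norms}, we conclude that $D(L)=K_2(L)$.
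\end{proof}

\begin{remark}
\label{limit}
The bound $q\leq 7$ was used only to pass from $[E:F]\leq q/2$ to $[E:F]\leq 3$. Suppose that $F$ contains all $p$-power roots of unity. If the conclusion of Proposition \ref{small transfers} held for all $q$, all cyclic $L/F$ of degree $q$ and all finite $E/F$, the same proof would give $\Br(M)[p]=0$, which is the full conjecture for $F$. For $[E:F]\geq 4$, the group $E^*$ need not be generated by linear polynomials in $w$, and we have not been able to treat the remaining generators.
\end{remark}

\section{An example}
Let $Y$ be the complex Fermat quintic surface, with affine equation
\[x^5+y^5+\theta^5=1.\]
Let $L=\bbC(Y)$ and $F=\bbC(x^5,y^5)$. Then $L/F$ is Galois with group $(\bbZ/5)^3$. Since $Y$ has positive geometric genus, $\Br(Y)$ contains a copy of $\bbQ_5/\bbZ_5$. The group $\Br(Y)$ injects into $\Br(L)$, so we obtain unramified classes over $L$ of every $5$-power order.

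Applying (A) over $L$ splits these classes by roots of elements of $L$. The Galois closure over $F$ of such a splitting field is metabelian, and need not be abelian. Corollary \ref{Brauer} shows that roots of elements of $F$ are enough. Thus, for every $5$-primary class $\alpha\in\Br(Y)$, there are nonzero polynomials $f_1,\dots,f_r$ in two variables and an integer $k$ such that $\alpha$ is split by
\[L\bigl(f_1(x^5,y^5)^{1/5^k},\dots,f_r(x^5,y^5)^{1/5^k}\bigr).\]
This is the function field of an abelian cover of the plane with coordinates $x^5$ and $y^5$. The same argument applies to the $2$-primary Brauer classes of the Fermat quartic surface and to the $7$-primary Brauer classes of the Fermat surface of degree $7$.

\end{document}
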